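\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\B}{\mathbf B}
\newcommand{\Sp}{\mathbf S^{n-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Af}{A^{\mathrm{fold}}_\lambda}

\title[Thresholds for declipping and unlimited sampling]{On the sampling threshold for stable recovery\\ from clipped and folded measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdalla, Freeman, Ramos and Taylor proved that $Cn\lambda^{-1}\log(1/\lambda)$ independent uniform measurements, clipped at level $\lambda$, determine every vector in the unit ball of $\R^n$ with lower Lipschitz constant $c\lambda^{3/2}$. We find the exact asymptotic value of this Lipschitz constant as a function of the number of measurements, as $\lambda\to0$ and uniformly in the dimension. We also locate the threshold for injectivity to second order, which shows that the logarithm is necessary for independent samples. Dependent samples do better: we construct $O(n/\lambda)$ vectors whose constant is arbitrarily close to the best possible, and no smaller order of vectors is even injective. For folded measurements we prove that the constant of $m$ independent samples has order $\lambda^{m/(m-n)}$, while $O(n)$ dependent samples achieve the optimal order $\lambda$.
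\end{abstract}
\maketitle

\section{Introduction}

Many recovery problems ask for a vector $u\in\R^n$, given linear measurements that have passed through a non-injective function. The best known is phase retrieval, where the function is the absolute value and $O(n)$ random measurements suffice for stable recovery \cite{EM}. We are concerned with two functions that model a sensor with range $[-\lambda,\lambda]$. A saturating sensor applies the \emph{clipping} map $\Phi_\lambda(t)=\max\{-\lambda,\min\{t,\lambda\}\}$. In \emph{unlimited sampling} \cite{BKR,RS} the sensor applies the \emph{folding} map $\mathcal M_\lambda$, which sends $t$ to its representative modulo $2\lambda$ in $[-\lambda,\lambda)$.

Let $\B$ be the closed unit ball of $\R^n$. The stability constant of vectors $x_1,\dots,x_m\in\R^n$ is
\[
A_\lambda=\inf_{u\ne v\in\B}\ \frac1{m\|u-v\|^2}\sum_{i=1}^m\big|\Phi_\lambda(\ip{x_i}{u})-\Phi_\lambda(\ip{x_i}{v})\big|^2 ,
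\]
the square of the lower Lipschitz constant. We define $\Af$ in the same way with $\mathcal M_\lambda$ in place of $\Phi_\lambda$.

Alharbi et al.\ \cite{Alh} characterized the frames whose clipped measurements are injective on $\B$, and Freeman and Haider \cite{FH} estimated $A_\lambda$ in terms of frame bounds of subfamilies. Random frames with large $\lambda$ were treated in \cite{Laska,FN}. For small $\lambda$, the strongest results known to us are due to Abdalla, Freeman, Ramos and Taylor \cite[Theorems 1.7 and 1.9]{AFRT}. For $\lambda<1/2$ and independent vectors uniform on $\sqrt n\,\Sp$, they show that with high probability
\begin{align}
A_\lambda&\ge c\lambda^3&&\text{if } m\ge Cn\lambda^{-1}\log(1/\lambda),\label{old1}\\
\Af&\ge c\lambda^2&&\text{if } m\ge Cn\log(1/\lambda).\label{old2}
\end{align}
They also show that the powers $\lambda^3$ and $\lambda^2$ are optimal. Their lower bound on the number of clipped samples is of order $n/\lambda$, so a logarithmic gap remains. We answer the following questions, the first two of which come from \cite{AFRT}.
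\begin{enumerate}
\item[(I)] Which distributions allow stable declipping at a given level $\lambda$ from $O(n)$ samples?
\item[(II)] How many independent uniform samples are needed, and what stability constant does a given number of them produce?
\item[(III)] Can other vectors of the same length do better?
\end{enumerate}

\subsection{Declipping for general distributions}
The first question has a short answer.

\begin{theorem}\label{T:gen}
Fix $\lambda>0$ and a family $\mathcal V$ of random vectors, possibly of different dimensions. The following are equivalent.
\begin{enumerate}
\item[\rm(I)] There are $C,c>0$ such that, whenever $X\in\mathcal V$ takes values in $\R^n$ and $m\ge Cn$, $m$ independent copies of $X$ satisfy $A_\lambda\ge c$ with probability at least $1-e^{-cm}$.
\item[\rm(II)] There is $\delta>0$ such that $\Pb(|\ip Xe|\le\lambda,\ |\ip Xw|\ge\delta)\ge\delta$ for all $X\in\mathcal V$ and all unit vectors $e,w$.
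\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{AFRT}, property (I) is derived from a small ball condition and a reverse small ball condition. Together these imply (II) for every $\lambda$. Our proof combines the VC argument of \cite{AFRT} with the midpoint argument of \cite{FH}.

\subsection{Exact stability for independent uniform samples}
Let $n\ge2$, and let $X,X_1,\dots,X_m$ be independent and uniform on $\sqrt n\,\Sp$. Throughout the paper we write
\[
d=n-1,\qquad L=\log(1/\lambda),\qquad p=\Pb(|\ip Xe|\le\lambda)\quad(e\in\Sp).
\]
Then $p=2\gamma_n\lambda(1+O(\lambda^2))$, where $\gamma_n=\Gamma(\frac n2)/(\sqrt{\pi n}\,\Gamma(\frac{n-1}2))$ tends to $(2\pi)^{-1/2}$. Put
\[
\Psi(\theta)=\int_0^1(1-e^{-\theta t^2})\,dt,\qquad I(z)=\sup_{\theta\ge0}\big(\Psi(\theta)-\theta z\big).
\]
The function $I$ is a decreasing bijection from $[0,\frac13]$ onto $[0,1]$. For $\alpha\ge1$ let
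\[
\kappa(\alpha)=I^{-1}(1/\alpha).
\]
Thus $\kappa$ increases strictly from $\kappa(1)=0$ to $\kappa(\infty)=\frac13$. Our main result identifies both constants in \eqref{old1}.

\begin{theorem}\label{T:main}
For every $\vp>0$ there are $\lambda_0,c>0$ with the following property. Let $n\ge2$, $0<\lambda\le\lambda_0$ and $\alpha=mp/(dL)\ge1$. Then, with probability at least $1-e^{-cmp}$,
\[
(\kappa(\alpha)-\vp)\,p\lambda^2\le A_\lambda\le(\kappa(\alpha)+\vp)\,p\lambda^2 .
\]
\end{theorem}

In particular, any fixed $\alpha>1$ gives the optimal order $\lambda^3$. For fixed $\alpha<1$ recovery is impossible, even without noise. The next theorem proves this and locates the transition more precisely.

\begin{theorem}\label{T:inj}
There are absolute constants $C,c,\lambda_0>0$ such that the following holds for $n\ge2$, $0<\lambda\le\lambda_0$ and $C\le\tau\le L/2$. Let $\mathcal I$ be the event that $u\mapsto(\Phi_\lambda(\ip{X_i}u))_{i=1}^m$ is injective on $\B$.
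\begin{enumerate}
\item[\rm(I)] If $mp\ge d(L+2\log L+\tau)$, then $\Pb(\mathcal I)\ge1-e^{-\tau d/2}$.
\item[\rm(II)] If $mp\le d(L+2\log L-\tau)$, then $\Pb(\mathcal I)\le e^{-\tau d/2}+\lambda^{1/4}$. If moreover $d\ge L^5$, then $\Pb(\mathcal I)\le e^{-cd/L^3}$.
\end{enumerate}
\end{theorem}

The number of independent samples required for declipping is therefore
\[
\frac{n-1}{2\gamma_n\lambda}\Big(\log\frac1\lambda+2\log\log\frac1\lambda+O(1)\Big),
\]
and in high dimension the leading term is $\sqrt{\pi/2}\;n\lambda^{-1}\log(1/\lambda)$.

Geometrically, $\mathcal I$ says that the zones $\{e:|\ip{X_i}e|\le\lambda\}$ cover the sphere $n$ times. For $n=2$ this is a double covering of a circle by random arcs, and the threshold is due to Flatto \cite{Flatto}. Janson \cite{Janson} treats coverings by small sets in any fixed dimension. Here the zones have large diameter when $n\ge3$, and the dimension is unrestricted.

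The problem is also a spherical perceptron problem. The constraint $|\ip{X_i}e|>\lambda$ was studied on the discrete cube in \cite{APZ}, and moment methods give the asymptotic capacity of the negative spherical perceptron in \cite{MZZ}. See \cite{OAI} for a variational formula for the spherical free energy at fixed $m/n$, and \cite{Xie} for the injectivity threshold of ReLU layers.

The formula for $\kappa$ has the form familiar from the random energy model \cite{Derrida}. The sphere contains about $e^{dL}$ directions that can be told apart at resolution $\lambda$. Each has radial stability below $zp\lambda^2$ with probability about $e^{-mpI(z)}$, and $\kappa$ is the value of $z$ at which these two exponents balance. A truncated second moment argument shows that such directions exist. For the converse we must exclude worse pairs $(u,v)$, although pairs have twice as many degrees of freedom. Lemma \ref{L:red} does this by reducing all pairs, with no loss in the constant, to a family of entropy $(1+o(1))dL$.

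For folding there is no abrupt transition. The exponent of $\lambda$ varies continuously with $m/n$.

\begin{theorem}\label{T:fold}
There are absolute constants $C,c>0$ such that for $n\ge3$, $m\ge Cn$ and $0<\lambda\le1/2$, with probability at least $1-e^{-n}$,
\[
c\,\lambda^{2m/(m-n)}\le\Af\le C\lambda^{2m/(m-n)} .
\]
\end{theorem}

This recovers \eqref{old2}, extends it to fewer samples, and shows that its logarithm is also necessary.

\subsection{Removing the logarithm with dependent samples}
Both logarithms disappear if we give up independence.

\begin{theorem}\label{T:dep}
Let $n\ge2$ and $0<\lambda\le1/2$. All vectors below lie in $\sqrt n\,\Sp$, and $C,c>0$ are absolute constants.
\begin{enumerate}
\item[\rm(I)] Any $m$ vectors satisfy $A_\lambda\le(\frac13+C\lambda^2)p\lambda^2$. If $m<n/p$, their clipped measurements are not injective on $\B$.
\item[\rm(II)] For every $\vp>0$ there are $C_\vp,\lambda_0>0$ such that, if $\lambda\le\lambda_0$ and $m\ge C_\vp n/\lambda$, some $m$ vectors satisfy $A_\lambda\ge(\frac13-\vp)p\lambda^2$. For all $\lambda\le1/2$ and $m\ge Cn/\lambda$, some $m$ vectors satisfy $A_\lambda\ge c\lambda^3$.
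\item[\rm(III)] If $m\ge Cn$, some $m$ vectors satisfy $\Af\ge c\lambda^2$.
\end{enumerate}
\end{theorem}

Part (I) is the averaging argument of \cite[Theorem 1.8]{AFRT} with its constant retained, and is included to show that (II) is optimal. The construction in (II) is random and succeeds with high probability: we take $O(n)$ random planes and $O(1/\lambda)$ equally spaced directions in each. Alharbi et al.\ \cite[Section 3]{Alh} ask for the least number of \emph{unit} vectors whose measurements, clipped at level $\lambda'$, are injective on $\B$. By rescaling, the answer has order $\sqrt n/\lambda'$ whenever $\lambda'\le1/(2\sqrt n)$.

Section \ref{S:pre} collects probabilistic tools. Section \ref{S:gen} contains the deterministic estimates and the proof of Theorem \ref{T:gen}. Theorems \ref{T:main}--\ref{T:fold} are proved in Section \ref{S:iid}, and Theorem \ref{T:dep} in Section \ref{S:dep}.

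\section{Preliminaries}\label{S:pre}

Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line. ``Small $\lambda$'' means smaller than a threshold depending at most on $\vp$. Terms $o(1)$ tend to zero as $\lambda\to0$ with $\vp$ fixed, uniformly in $n$, $m$ and all vectors involved. We write $\sigma$ for the uniform probability measure on $\Sp$.

\subsection{The uniform distribution on the sphere}
Let $\lambda\le1/2$ and $e\in\Sp$. The variable $\xi=\ip Xe$ has density $\gamma_n(1-x^2/n)^{(n-3)/2}$ on $|x|<\sqrt n$. Hence $c\lambda\le p\le C\lambda$ and
\begin{equation}\label{flat}
\text{given $|\xi|\le\lambda$, the density of $\xi/\lambda$ on $[-1,1]$ is $\tfrac12+O(\lambda^2)$.}
\end{equation}
We can write
\begin{equation}\label{dec}
X=\xi e+(1-\xi^2/n)^{1/2}\,Y,
\end{equation}
where $Y$ is independent of $\xi$ and uniform on the sphere of radius $\sqrt n$ in $e^\perp$. For a unit vector $e'\perp e$ and $r>0$,
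\begin{equation}\label{Y}
\E\ip Y{e'}^2\le2,\qquad\Pb(|\ip Y{e'}|\le r)\le Cr .
\end{equation}
Let $V$ be the length of the projection of $X$ onto a fixed plane. Then $V=\sqrt2$ if $n=2$, and $\Pb(V>r)=(1-r^2/n)_+^{(n-2)/2}$ otherwise. Consequently
\begin{equation}\label{V}
\Pb(V\le r)\le r^2,\qquad\Pb(1\le V\le2)\ge c .
\end{equation}

The even moments of $\xi$ are at most those of a standard Gaussian, so $\E e^{\xi^2/4}\le\sqrt2$. Markov's inequality on a $\frac12$-net of $\Sp$ of size at most $5^n$ gives, for $k\ge n$ and $T>0$,
\begin{equation}\label{op}
\Pb\Big(\sup_{w\in\Sp}\sum_{i=1}^k\ip{X_i}w^2>kT^2\Big)\le5^n2^{k/2}e^{-kT^2/16}\le e^{2k-kT^2/16}.
\end{equation}

For $u,v\in\Sp$ define
\[
\rho=\rho(u,v)=(1-\ip uv^2)^{1/2},\qquad q=q(u,v)=\Pb(|\ip Xu|\le\lambda,\ |\ip Xv|\le\lambda).
\]

\begin{lemma}\label{L:zones}
For $r>0$ we have $\sigma\{v:\rho(u,v)\le r\}\le r^d$. Moreover,
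\[
q\le Cp\lambda/\rho\qquad\text{and}\qquad p-q\ge c\min\{\lambda,\rho\}.
\]
\end{lemma}

\begin{proof}
The density of $\rho$ is proportional to $x^{d-1}(1-x^2)^{-1/2}$ on $[0,1)$. Substituting $x=rx'$ in the integral over $[0,r]$ gives the first claim.

Write $v=\ip uvu+\rho e'$ with $e'\perp u$ a unit vector. On the event defining $q$ we have $|\ip X{e'}|\le2\lambda/\rho$, hence $|\ip Y{e'}|\le4\lambda/\rho$ in the decomposition \eqref{dec} along $u$. Independence and \eqref{Y} give the bound on $q$.

Finally, project $X$ onto a plane containing $u$ and $v$, and condition on a value $V\in[1,2]$. The direction of the projection is uniform in $\R/\pi\Z$. The two events in the definition of $q$ are arcs of length $2\arcsin(\lambda/V)\in[\lambda,\pi/3]$, whose centers are $\arcsin\rho$ apart. Their set difference has length at least $\min\{\lambda,\rho\}$. Now use \eqref{V}.
\end{proof}

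\subsection{Concentration inequalities and VC bounds}
Markov's inequality applied to $r^{\mathrm{Bin}(k,x)}$ gives
\begin{equation}\label{bin}
\Pb(\mathrm{Bin}(k,x)\le d)\le r^{-d}e^{-kx(1-r)},\qquad0<r\le1 .
\end{equation}

We use Talagrand's inequality in the form of Klein and Rio \cite[Theorems 1.1 and 1.2]{KR}. Let $Z=\sup_f\sum_{i\le m}f(X_i)$, where $f$ ranges over a countable family of centered functions with values in $[-1,1]$, and let $\nu=2\E Z+m\sup_f\E f(X)^2$. Then each of $\Pb(Z\ge\E Z+x)$ and $\Pb(Z\le\E Z-x)$ is at most $\exp(-x^2/(2\nu+3x))$.

\begin{lemma}\label{L:conc}
Let $\phi:\R\to[0,1]$ be upper semicontinuous and vanish outside $[-1,1]$. Put $S^*=\inf_{u\in\Sp}\sum_{i=1}^m\phi(\ip{X_i}u/\lambda)$.
\begin{enumerate}
\item[\rm(a)] For $0\le x\le mp$, $\Pb(S^*\ge\E S^*+x)\le\exp(-x^2/(9mp))$.
\item[\rm(b)] If $y\ge0$ and $\Pb(S^*\le y)\ge e^{-\ell}$, then $\E S^*\le y+3\sqrt{\ell mp}$.
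\end{enumerate}
\end{lemma}

\begin{proof}
By semicontinuity, the infimum can be taken over a countable dense set. The variable $Z=m\E\phi(\xi/\lambda)-S^*$ is a supremum of the above form, with $Z\le mp$ and $\nu\le3mp$. So both tails of $S^*$ obey the bound in (a). If $\E S^*>y$, apply the lower tail bound with $x=\E S^*-y\le mp$ to get (b).
\end{proof}

Part (b) will strengthen weak second moment estimates. This use of concentration goes back to Frieze \cite{Frieze}.

\begin{proposition}\label{P:VC}
Consider a class of sets indexed by $N$ real parameters. Suppose that membership of a point is a fixed Boolean combination of at most four inequalities, each polynomial of degree at most four in the parameters. Given $k\ge CN/\delta^2$ independent samples from any distribution, with probability at least $1-e^{-\delta^2k/2}$ the empirical frequency of every set in the class is within $\delta$ of its probability.
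\end{proposition}

Indeed, the class has VC dimension at most $CN$ \cite[Theorem 2.2]{GJ}. The expected uniform deviation is then at most $C\sqrt{N/k}$ \cite[Theorem 8.3.23]{Ver}, and the bounded difference inequality \cite[Theorem 2.9.1]{Ver} gives the tail bound. One consequence, also used in \cite{AFRT}, is that for $k\ge Cn$, with probability at least $1-e^{-ck}$,
\begin{equation}\label{spread}
\#\{i\le k:\tfrac12\le|\ip{X_i}w|\le1\}\ge ck\qquad\text{for all }w\in\Sp .
\end{equation}

\section{Declipping for general distributions}\label{S:gen}

\subsection{Two deterministic lemmas}
For distinct $u,v\in\B$ put
\[
h_{u,v}(x)=\frac{|\Phi_\lambda(\ip xu)-\Phi_\lambda(\ip xv)|}{\lambda\|u-v\|},\qquad\text{so that}\qquad A_\lambda=\frac{\lambda^2}m\inf_{u\neq v}\sum_{i=1}^mh_{u,v}(x_i)^2 .
\]
Part (a) of the next lemma, and the use of the midpoint in (b), are from \cite{Alh,FH}. The term $a$ in (b) is what lets us avoid the factor $2$ lost in \cite{FH}.

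\begin{lemma}\label{L:mid}
\begin{enumerate}
\item[\rm(a)] For all $e,w\in\Sp$, $\ A_\lambda\le\frac1m\sum_i\ip{x_i}w^2\,\one(|\ip{x_i}e|\le\lambda)$.
\item[\rm(b)] Let $u\ne v\in\B$, let $w=(u-v)/\|u-v\|$, and write $(u+v)/2=re$ with $r\ge0$ and $e\in\Sp$. If $|\ip xe|\le\lambda$, then
\[
h_{u,v}(x)\ge\min\Big\{1,\ \omega,\ \frac{a+\omega}2\Big\},\qquad\text{where } a=|\ip ew|,\quad\omega=\frac{|\ip xw|}\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $u=(1-\eta)e$ and $v=u+\eta w$ with $\eta>0$ small. Indices with $|\ip{x_i}e|>\lambda$ contribute nothing, and for the others we use that $\Phi_\lambda$ is $1$-Lipschitz.

(b) Let $\Delta=\|u-v\|\le2$. The numerator of $h_{u,v}(x)$ is the length of the intersection of $[-\lambda,\lambda]$ with the interval of center $r\ip xe$ and length $\lambda\Delta\omega$. This length is
\[
\min\{2\lambda,\ \lambda\Delta\omega,\ \lambda-r|\ip xe|+\lambda\Delta\omega/2\}.
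\]
Since $r+\Delta a/2=\max\{\ip ue,\ip ve\}\le1$, we have $\lambda-r|\ip xe|\ge\lambda(1-r)\ge\lambda\Delta a/2$. Divide by $\lambda\Delta$.
\end{proof}

The proof also recovers the criterion of \cite{Alh}:
\begin{equation}\label{crit}
\text{injectivity on $\B$}\iff\{x_i:|\ip{x_i}e|\le\lambda\}\text{ spans $\R^n$ for every }e\in\Sp .
\end{equation}

For small $\lambda$, every $h_{u,v}^2$ can be compared with one of two model functions. Define
\begin{align*}
F_1(t,s)&=\min\{1,(t+s)^2\},&\mathcal P_1&=\{(e,y):e\in\Sp,\ y\perp e,\ \|y\|\le2L\},\\
F_2(t,s)&=\min\{1,(|s|-3)_+\},&\mathcal P_2&=\{(e,y):e\in\Sp,\ y\perp e,\ \|y\|=L\}.
\end{align*}
Both functions take values in $[0,1]$ and are $2$-Lipschitz in each variable.

\begin{lemma}\label{L:red}
Let $\lambda$ be small. For all $u\ne v\in\B$ there are $j\in\{1,2\}$ and $(e,y)\in\mathcal P_j$ such that, for all $x\in\R^n$,
\begin{equation}\label{red}
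h_{u,v}(x)^2\ge(1-\lambda^2L^2)\,F_j(t,s)\,\one(|t|\le1),\qquad t=\frac{\ip xe}\lambda,\quad s=\ip xy .
\end{equation}
Furthermore, for every nondecreasing $g:[0,1]\to\R$,
\begin{equation}\label{rearr}
\frac12\int_{-1}^1g(F_j(t,s))\,dt\ge\int_0^1g(t^2)\,dt\qquad\text{if $j=1$ or $|s|\ge4$.}
\end{equation}
\end{lemma}

\begin{proof}
Take $e,w,a,\omega$ from Lemma \ref{L:mid}(b). After exchanging $u$ and $v$ if necessary, $w=ae+w'$ with $w'\perp e$. Assume $|t|\le1$.

If $\|w'\|\le\lambda L$, then $a^2\ge1-\lambda^2L^2\ge\frac14$. Take $j=1$ and $y=w'/(a\lambda)$. Then $\omega=a|t+s|$, and $h_{u,v}(x)\ge\min\{a,\omega\}=a\min\{1,|t+s|\}$.

If $\|w'\|>\lambda L$, take $j=2$ and $y=Lw'/\|w'\|$. Then $\omega\ge|s|-1$, so $h_{u,v}(x)\ge1$ whenever $|s|\ge3$. This proves \eqref{red}.

For $0\le r<1$, the set $\{t:F_1(t,s)\le r^2\}$ has length $2r$. Hence $F_1(t,s)$ stochastically dominates $t^2$ when $t$ is uniform on $[-1,1]$. Also $F_2(t,s)=1$ when $|s|\ge4$. This proves \eqref{rearr}.
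\end{proof}

\subsection{The characterization at a fixed level}

\begin{proof}[Proof of Theorem \ref{T:gen}]
Assume (II). By Proposition \ref{P:VC}, if $m\ge Cn/\delta^2$, then with probability at least $1-e^{-\delta^2m/8}$ every pair $e,w$ has at least $\delta m/2$ indices with $|\ip{X_i}e|\le\lambda$ and $|\ip{X_i}w|\ge\delta$. Lemma \ref{L:mid}(b) then gives $A_\lambda\ge\frac\delta2\min\{\lambda,\delta/2\}^2$.

Assume (I), with constants $C,c$. Fix $e,w$ and $m\ge Cn$, and let $\pi_0$ be the probability that $|\ip Xe|\le\lambda$ and $|\ip Xw|\ge\sqrt c$. If no $X_i$ satisfies both inequalities, Lemma \ref{L:mid}(a) gives $A_\lambda<c$. Hence $(1-\pi_0)^m\le e^{-cm}$, and (II) holds with $\delta=\min\{\sqrt c,1-e^{-c}\}$.
\end{proof}

\section{Sharp declipping and unlimited sampling for independent uniform vectors}\label{S:iid}

\subsection{The exact stability constant}
The derivative $\Psi'(\theta)=\int_0^1t^2e^{-\theta t^2}dt$ decreases from $\frac13$ to $0$, while $\Psi$ increases from $0$ to $1$. So $I$ is convex and continuous on $[0,\frac13]$ and positive on $[0,\frac13)$, with $I(0)=1$ and $I(\frac13)=0$. In particular it is strictly decreasing. For $0<z<\frac13$, the supremum defining $I(z)$ is attained at a point $\theta_z$ with
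\[
\Psi'(\theta_z)=z,\qquad\theta_z\le1/z ;
\]
the inequality holds because $\theta_zz\le\Psi(\theta_z)\le1$. Fix $0<\vp<\frac1{10}$. By convexity,
\begin{equation}\label{gap}
I(z)-I(z+\vp)\ge b:=I(\tfrac13-\vp)>0\qquad(0\le z\le\tfrac13-\vp).
\end{equation}

We prove Theorem \ref{T:main} with $4\vp$ in place of $\vp$, and write $\kappa=\kappa(\alpha)$. Note that $mp\ge dL\ge L$. Thus a sum of three failure probabilities that are exponentially small in $mp$ is again of the required form when $\lambda$ is small.

\begin{proof}[Proof of Theorem \ref{T:main}, lower bound]
We may assume $\kappa>4\vp$. Put $z=\kappa-\vp$ and $\theta=\theta_z\le1/\vp$. By \eqref{gap}, $I(z)\ge1/\alpha+b$.

\smallskip\noindent\textbf{Step 1: a fixed pair.}
For $(e,y)\in\mathcal P_j$, with $t,s$ as in \eqref{red}, let
\[
G_{j,e,y}(x)=\big(F_j(t,s)-4/L\big)_+\,\one(|t|\le1-1/L).
\]
Take $x=X$ and condition on $|t|\le1$. By \eqref{dec} and \eqref{Y}, the variable $s_0=\ip Yy$ is independent of $t$, and it satisfies $|s-s_0|\le\lambda^2|s_0|$ and $\E|s_0|\le3L$. Together with \eqref{flat}, this shows that $|G_{j,e,y}(X)-F_j(t,s_0)|$ has conditional expectation $o(1)$. If $j=2$, then also $\Pb(|s_0|<4)\le C/L$. Applying \eqref{flat} and \eqref{rearr} with $g(x)=1-e^{-\theta x}$, we get
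\[
\E\big(1-e^{-\theta G_{j,e,y}(X)}\big)\ge p\,(\Psi(\theta)-o(1)).
\]
By Markov's inequality,
\begin{equation}\label{chern}
\Pb\Big(\sum_iG_{j,e,y}(X_i)\le zmp\Big)\le e^{\theta zmp-mp(\Psi(\theta)-o(1))}\le e^{-dL-(b-o(1))mp}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a net.}
Cover $\Sp$ by $(CL^2/\lambda)^d$ sets of diameter at most $\lambda/L^2$, and cover $2L\B$ by $(CL^3)^n$ sets of diameter at most $1/L^2$. For $j=1,2$, choose one point of $\mathcal P_j$ in each product of two such sets that meets $\mathcal P_j$. This gives at most $e^{(1+o(1))dL}$ points. By \eqref{chern} and $dL\le mp$, with probability at least $1-e^{-bmp/2}$ all of them satisfy $\sum_iG_{j,e,y}(X_i)>zmp$.

\smallskip\noindent\textbf{Step 3: approximation.}
Let $k=\lceil\vp mp\rceil$, so that $k\ge n$ for small $\lambda$. By \eqref{op}, the probability that some unit vector $w$ has $|\ip{X_i}w|>L$ for $k$ indices is at most
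\[
\binom mke^{2k-kL^2/16}\le\Big(\frac{e^3}{\vp p}\,e^{-L^2/16}\Big)^k\le e^{-mp}.
\]
Assume that there is no such $w$ and that the conclusion of Step 2 holds. Given $u\neq v$, take $j$ and $(e,y)$ from Lemma \ref{L:red}. Let $(e',y')\in\mathcal P_j$ be the net point in the same product set, with coordinates $t',s'$. For all but $2\vp mp$ of the vectors $X_i$ we have $|t-t'|\le1/L$ and $|s-s'|\le1/L$, and hence $F_j(t,s)\one(|t|\le1)\ge G_{j,e',y'}(X_i)$. Since $G_{j,e',y'}\le1$,
\[
\sum_ih_{u,v}(X_i)^2\ge(1-\lambda^2L^2)(z-2\vp)mp\ge(\kappa-4\vp)mp.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, upper bound]
Let $\phi(t)=t^2\one(|t|\le1)$, and put
\[
S(u)=\sum_i\phi(\ip{X_i}u/\lambda),\qquad S^*=\inf_{u\in\Sp}S(u).
\]
Lemma \ref{L:mid}(a) with $w=e$ gives $A_\lambda\le\lambda^2S^*/m$. Now put $z=\kappa+\vp$. By Lemma \ref{L:conc}(a) with $x=\vp mp$, it suffices to prove
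\begin{equation}\label{mean}
\E S^*\le(z+o(1))mp .
\end{equation}
If $z\ge\frac13$, this follows from $\E S(u)=(\frac13+o(1))mp$. So let $z<\frac13$ and $\theta=\theta_z\le1/\vp$. By \eqref{gap}, $I(z)\le1/\alpha-b$.

Put $\psi_u=e^{-\theta\phi(\ip Xu/\lambda)}$ and $\mu=\E\psi_u=1-p(\Psi(\theta)+O(\lambda^2))$. Define
\[
\Lambda_u=\mu^{-m}e^{-\theta S(u)},\qquad T_u=\{|S(u)-zmp|\le L^{-1/3}mp\},\qquad Z=\int\Lambda_u\one_{T_u}\,d\sigma(u).
\]
Under the probability measure $\Lambda_u\,d\Pb$, the sum $S(u)$ has independent terms in $[0,1]$. Its mean is $mp(\Psi'(\theta)+O(\lambda))=mp(z+O(\lambda))$, so its variance is at most $mp$. Since $mp\ge L$, Chebyshev's inequality gives $\E Z\ge\frac12$. We split $\E Z^2$ into two ranges of pairs $(u,v)$.

\smallskip\noindent\textbf{Case 1: $\rho\le\lambda L$.}
On $T_u$ we have
\[
\Lambda_u\le e^{mp(I(z)+o(1))}\le e^{dL-bmp/2}\le\lambda^{-(1-b/2)d}.
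\]
Since $\E\Lambda_v=1$, Lemma \ref{L:zones} bounds the contribution of these pairs by $(\lambda^{b/2}L)^d\le1$.

\smallskip\noindent\textbf{Case 2: $\rho>\lambda L$.}
Here $q\le Cp/L$ by Lemma \ref{L:zones}. Also
\[
\E\psi_u\psi_v-\mu^2=\operatorname{Cov}(1-\psi_u,1-\psi_v)\le\E(1-\psi_u)(1-\psi_v)\le q .
\]
Therefore $\E\Lambda_u\Lambda_v\le(1+q/\mu^2)^m\le e^{Cmp/L}$.

\smallskip
Combining the cases and using $mp\ge L$, we obtain
\[
\Pb\big(S^*\le(z+L^{-1/3})mp\big)\ge\Pb(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge e^{-Cmp/L}.
\]
Lemma \ref{L:conc}(b) now gives \eqref{mean}.
\end{proof}

\begin{remark}
As $\theta\to\infty$ we have $1-\Psi(\theta)\sim\frac{\sqrt\pi}2\theta^{-1/2}$ and $\Psi'(\theta)\sim\frac{\sqrt\pi}4\theta^{-3/2}$. Eliminating $\theta$ gives $\kappa(\alpha)\sim\frac{16}{27\pi}(\alpha-1)^3$ as $\alpha\downarrow1$.
\end{remark}

\subsection{The injectivity threshold}
Let $N(u)=\#\{i:|\ip{X_i}u|\le\lambda\}$ and $N^*=\min_{u\in\Sp}N(u)$. Almost surely any $n$ of the $X_i$ are linearly independent. By \eqref{crit}, $\mathcal I=\{N^*>d\}$ up to a null set. Write
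\[
\beta=mp/d,\qquad R=\beta^2e^{-\beta}/\lambda .
\]
Since $\Pb(\mathcal I)$ is nondecreasing in $m$, we may take the smallest admissible $m$ in (I) and the largest in (II). Then $L/2\le\beta\le2L$. Moreover $R\le4e^{-\tau}$ in (I), and $R\ge e^\tau/4$ in (II).

\begin{proof}[Proof of Theorem \ref{T:inj}(I)]
We count intersections of zone boundaries, as Gilbert \cite{Gilbert} did for caps. For $J\subset\{1,\dots,m\}$ with $|J|\le d$ and signs $\zeta=(\zeta_i)_{i\in J}$, let
\[
\Sigma_{J,\zeta}=\{u\in\Sp:\zeta_i\ip{X_i}u=\lambda\text{ for all }i\in J\}.
\]
If $|J|=d$, this set has at most two points, which we call test points. If $|J|<d$, it is connected, and when it is nonempty we call its lexicographically largest element a test point. The test points of $(J,\zeta)$ depend only on $(X_i)_{i\in J}$.

Suppose that $N(u_0)\le d$. Let $H$ be the set of indices with $|\ip{X_i}{u_0}|>\lambda$, let $\zeta_i$ be the corresponding signs, and put
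\[
Q=\{u\in\Sp:\zeta_i\ip{X_i}u\ge\lambda\text{ for all }i\in H\}.
\]
We claim that $Q$ contains a test point. Choose $u_1\in Q$ for which the set $J\subset H$ of equalities is as large as possible. If $|J|\ge d$, then $u_1$ is a test point. If $|J|<d$, maximality makes the other inequalities strict on $Q\cap\Sigma_{J,\zeta}$. This nonempty set is then both open and closed in $\Sigma_{J,\zeta}$. So $\Sigma_{J,\zeta}\subset Q$, and the claim follows.

At any point $u\in Q$, at most $d$ indices satisfy $|\ip{X_i}u|<\lambda$. There are at most $(2em/d)^d$ pairs $(J,\zeta)$. For each of them, condition on $(X_i)_{i\in J}$ and use \eqref{bin} with $r=1/\beta$. This gives
\[
\Pb(N^*\le d)\le2\Big(\frac{2em}d\Big)^d\,\Pb(\mathrm{Bin}(m-d,p)\le d)\le2\Big(\frac{2e\beta}p\Big)^d(e^2\beta e^{-\beta})^d\le(CR)^d .
\]
The right side is at most $e^{-\tau d/2}$ once $\tau$ exceeds an absolute constant.
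\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inj}(II)]
Let $k$ be an integer with $d-d/L\le k\le d$. Since $mp^2\le d$ and $\beta^{1/L}\le C$,
\begin{equation}\label{pi0}
\pi_0:=\Pb(N(u)=k)=\binom mkp^k(1-p)^{m-k}\ge\beta^ke^{-mp-mp^2}\ge(c\beta e^{-\beta})^d .
\end{equation}
Let $Z=\pi_0^{-1}\sigma\{u:N(u)=k\}$. Then $\E Z=1$ and
\[
\E Z^2=\pi_0^{-1}\iint\Pb\big(N(v)=k\mid N(u)=k\big)\,d\sigma(u)\,d\sigma(v).
\]
Condition on which $k$ indices are counted by $N(u)$, and on the corresponding vectors. The other indices contribute to $N(v)$ a variable $W\sim\mathrm{Bin}(m-k,p')$, where $p'=(p-q)/(1-p)$. Hence the integrand is at most $\max_{i\le k}\Pb(W=i)$.

\smallskip\noindent\textbf{Case 1: $\rho\le\lambda L^2$.}
By \eqref{bin} with $r=\frac12$ and Lemma \ref{L:zones},
\[
\Pb(W\le d)\le2^de^{-cm\min\{\lambda,\rho\}}\le2^d(e^{-cm\rho}+e^{-cm\lambda}).
\]
The same lemma gives
\[
\int e^{-cm\rho}\,d\sigma(v)\le\int_0^\infty cm\,e^{-cmr}r^d\,dr=\frac{d!}{(cm)^d}\le\Big(\frac{C\lambda}\beta\Big)^d .
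\]
Since $m\lambda\ge cdL$, the integral of $e^{-cm\lambda}$ over $\{\rho\le\lambda L^2\}$ is at most $(\lambda^{1+c}L^2)^d\le(\lambda/\beta)^d$. By \eqref{pi0}, these pairs contribute at most $(C/R)^d$ to $\E Z^2$.

\smallskip\noindent\textbf{Case 2: $\rho>\lambda L^2$.}
We have $p'\le p/(1-p)$ and $1-p'\le1-p+q\le(1-p)e^{2q}$. Also $\binom mip^i$ increases with $i$ for $i\le k$, because $(m-d)p\ge d$. Thus, for $i\le k$,
\[
\Pb(W=i)\le\binom mip^i(1-p)^{m-k-2i}e^{2mq}\le\pi_0\,e^{4dp+2mq}\le\pi_0\,e^{CdL\lambda/\rho}.
\]
Pairs with $\lambda L^2<\rho\le\sqrt\lambda$ therefore contribute at most $(2\sqrt\lambda)^d$. Pairs with $\rho>\sqrt\lambda$ contribute at most $e^{CdL\sqrt\lambda}$.

\smallskip
For small $\lambda$ we conclude that
\begin{equation}\label{second}
\E Z^2\le(C/R)^d+e^{d\lambda^{1/3}}\le e^{-\tau d/2}+e^{d\lambda^{1/3}} .
\end{equation}
If $d<L^5$, take $k=d$. Chebyshev's inequality gives
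\[
\Pb(\mathcal I)\le\Pb(Z=0)\le\E Z^2-1\le e^{-\tau d/2}+\lambda^{1/4}.
\]
If $d\ge L^5$, take $k=\lceil d-d/L\rceil$. By \eqref{second}, $\Pb(N^*\le k)\ge1/\E Z^2\ge\exp(-1-d\lambda^{1/3})$. Lemma \ref{L:conc}(b) with $\phi=\one_{[-1,1]}$ gives
\[
\E N^*\le k+3\sqrt{2dL(1+d\lambda^{1/3})}\le d-\frac d{2L},
\]
where we used $\sqrt{dL}\le d/L^2$. By Lemma \ref{L:conc}(a), $\Pb(N^*>d)\le\exp(-d/(72L^3))$. This is also at most $e^{-L^2/72}\le\lambda^{1/4}$, which proves both assertions.
\end{proof}

\subsection{Unlimited sampling}
Let $|t|_\lambda=\operatorname{dist}(t,2\lambda\Z)=|\mathcal M_\lambda(t)|$ and
\[
D(w)=\Big(\frac1m\sum_i|\ip{x_i}w|_\lambda^2\Big)^{1/2}.
\]
The function $D$ is even and subadditive. Using $|\mathcal M_\lambda(s)-\mathcal M_\lambda(t)|\ge|s-t|_\lambda$ for the first inequality below, and taking $v=0$ for the second, we get
\begin{equation}\label{D}
\inf_{0<\|w\|\le2}\frac{D(w)}{\|w\|}\le(\Af)^{1/2}\le\inf_{0<\|w\|\le1}\frac{D(w)}{\|w\|}.
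\end{equation}

\begin{proof}[Proof of Theorem \ref{T:fold}]
We may assume $m\ge2n$. For $n\ge3$ the density of $\ip Xw$ is unimodal and bounded by $C/\|w\|$. Comparing its periodization with its integral shows that
\begin{equation}\label{per}
\ip Xw\bmod2\lambda\ \text{ has density at most }\ 1+C\lambda/\|w\|
\end{equation}
with respect to the uniform probability measure on $\R/2\lambda\Z$.

\smallskip\noindent\textbf{Lower bound.}
If $\|w\|\le\lambda$, then \eqref{spread} gives $D(w)\ge c\|w\|$, as in \cite{AFRT}. On the shell $\lambda\le\|w\|\le2$ we balance a small ball estimate against the size of a net, in the manner of \cite{RV}. Let $\delta=\eta\lambda^{n/(m-n)}$, with $\eta$ a small absolute constant. For each $w$ in the shell, \eqref{per} and the volume of the Euclidean ball in $\R^m$ give $\Pb(D(w)\le\delta\lambda)\le(C\delta)^m$. The shell contains a $(\delta\lambda/16)$-net of size at most $(C/(\delta\lambda))^n$. So $D>\delta\lambda$ on this net, except with probability
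\[
C^m\lambda^{-n}\delta^{m-n}=C^m\eta^{m-n}\le e^{-m}.
\]
By \eqref{op}, with probability at least $1-e^{-m}$ we have $D(w)\le8\|w\|$ for all $w$. Subadditivity then gives $D\ge\delta\lambda/2=\frac\eta2\lambda^{m/(m-n)}$ on the whole shell. Now apply \eqref{D}.

\smallskip\noindent\textbf{Upper bound.}
Let instead $\delta=K\lambda^{n/(m-n)}$, with $K\ge e^2$ a large absolute constant. If $\delta\ge1$, the claim follows from \eqref{D} and $D\le\lambda$. Assume $\delta<1$. Then $\lambda^n\le K^{-m/2}$, and in particular $m\le nL$. Put
\[
\psi(t)=\frac2\delta\Big(1-\frac{|t|_\lambda}{\delta\lambda}\Big)_+,\qquad W(w)=\prod_{i=1}^m\psi(\ip{X_i}w).
\]
The periodic function $\psi$ has mean $1$ and nonnegative, summable Fourier coefficients. Let $\nu$ be the law of the difference of two independent uniform points of $\frac12\B$. It is supported in $\B$, its density is at most $2^n/\operatorname{vol}(\B)$, and its Fourier transform is nonnegative. Expanding $W$ and keeping only the constant term gives
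\begin{equation}\label{pd}
\int W\,d\nu\ge1\qquad\text{for every choice of }X_1,\dots,X_m .
\end{equation}

We show that short vectors are unlikely to account for this mass. By \eqref{per}, for $0<r<1$,
\[
\E\int_{r\B}W\,d\nu\le2^n\int_0^r\min\Big\{\frac2\delta,\ 1+\frac{C\lambda}s\Big\}^m\,ns^{n-1}\,ds .
\]
Splitting at $s=\delta\lambda$, we see that the range $s\le\lambda$ contributes at most $C^m\lambda^n\delta^{n-m}\le C^mK^{-m/2}$. The range $\lambda\le s\le\sqrt\lambda$ contributes at most $C^m\lambda^{n/2}\le C^mK^{-m/4}$. The remaining range contributes at most $(2r)^ne^{Cm\sqrt\lambda}\le(Cr)^n$, since $m\sqrt\lambda\le nL\sqrt\lambda\le n$. Choose the absolute constants $K$ and $r$ so that the total is at most $e^{-2n}$.

By Markov's inequality and \eqref{pd}, with probability at least $1-e^{-2n}$ there is $w$ with $r<\|w\|\le1$ and $W(w)>0$. For this vector, $D(w)/\|w\|\le\delta\lambda/r$, and \eqref{D} gives the upper bound. The total failure probability is at most $e^{-cm}+2e^{-m}+e^{-2n}\le e^{-n}$.
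\end{proof}

\section{Sharp declipping and unlimited sampling for dependent vectors}\label{S:dep}

\subsection{Declipping}

\begin{proof}[Proof of Theorem \ref{T:dep}(I)]
If $e$ has law $\sigma$, each $\ip{x_i}e$ has the law of $\xi$. Average Lemma \ref{L:mid}(a) with $w=e$ and use \eqref{flat} to get the first claim. The average number of indices with $|\ip{x_i}e|\le\lambda$ is $mp$. If $mp<n$, the criterion \eqref{crit} fails for some $e$.
\end{proof}

Let $P:\R^n\to\R^2$ be $\sqrt n$ times the first two rows of a Haar orthogonal matrix. The \emph{block} of size $M$ associated with $P$ consists of the vectors
\[
P^{\mathsf T}\big(\cos(\pi l/M),\ \sin(\pi l/M)\big),\qquad0\le l<M .
\]
Each of them is uniform on $\sqrt n\,\Sp$. Their zones are equally spaced, as in the extremal configuration for Fejes T\'oth's zone problem \cite{JP}. Within a block the scale $\lambda$ is handled deterministically, so that randomness is needed only for events that do not involve $\lambda$.

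\begin{proof}[Proof of Theorem \ref{T:dep}(II)]
Let $0<\vp<\frac1{10}$. We will choose $\eta$ small, then $K$ large, then $\lambda_0$ small, all depending only on $\vp$. Take $k\ge Kn$ independent copies $P_1,\dots,P_k$ of $P$, and their blocks of size $M=\lceil K/\lambda\rceil$.

Call $P$ \emph{good} for an orthonormal pair $(e,e')$ if
\[
\|Pe\|\le1/\eta,\qquad\|Pe'\|\le1/\eta,\qquad|\det(Pe,Pe')|\ge\eta .
\]
In that case $\|Pe\|\ge\eta^2$. Let $g_{e,e'}(P)=1/\|Pe\|$ if $P$ is good, and $g_{e,e'}(P)=0$ otherwise.

\smallskip\noindent\textbf{Step 1: one block.}
Given $u\ne v\in\B$, take $j$ and $(e,y)$ from Lemma \ref{L:red}, and write $y=\|y\|e'$ with $e'\perp e$ a unit vector. We claim that
\begin{equation}\label{block}
\frac1M\sum_{x\in\text{block}}h_{u,v}(x)^2\ge\Big(\frac13-\vp\Big)\frac{2\lambda}\pi\,g_{e,e'}(P).
\end{equation}
We may assume that $P$ is good. Rotate $\R^2$ so that $Pe=(0,V)$ with $V>0$, and write $Py=(s_0,s_1)$. Then $|s_0|,|s_1|\le2L/\eta$. If $j=2$, the determinant condition gives $|s_0|\ge\eta^2L\ge4$.

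Replacing $x$ by $-x$ does not change $h_{u,v}(x)$. So we may index the block by angles $\varphi$ that fill $[-\pi/2,\pi/2)$ in steps of $\pi/M$. The coordinates in \eqref{red} become
\[
t=V\lambda^{-1}\sin\varphi,\qquad s=s_0\cos\varphi+s_1\sin\varphi .
\]
Keep only the angles with $t_0:=V\varphi/\lambda\in[-1,1]$. They satisfy $|\varphi|\le\lambda/\eta^2$, $|t|\le1$ and $|t-t_0|+|s-s_0|=o(1)$. The values $t_0$ fill $[-1,1]$ in steps of $\Delta=\pi V/(M\lambda)\le\pi/(\eta K)$. Since $F_j$ is bounded and Lipschitz, \eqref{red} and \eqref{rearr} give
\[
\Delta\sum_{x\in\text{block}}h_{u,v}(x)^2\ge\int_{-1}^1F_j(t,s_0)\,dt-C\Delta-o(1)\ge\frac23-2\vp .
\]
Dividing by $M\Delta=\pi V/\lambda$ proves \eqref{block}.

\smallskip\noindent\textbf{Step 2: the mean.}
The $2\times2$ matrix $(Pe,Pe')$ has a law that depends only on $n$. It is almost surely invertible, and as $n\to\infty$ it converges in law to a standard Gaussian matrix. Therefore $\Pb(P\text{ is not good})\to0$ as $\eta\to0$, uniformly in $n\ge2$.

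The variable $V=\|Pe\|$ has the law in \eqref{V}, so $\E V^{-3/2}\le C$. Also $\xi$ has the law of $V\sin\varphi$, with $\varphi$ an independent uniform angle. On the good event $\lambda/V=o(1)$. On its complement we use $\frac2\pi\arcsin\min\{1,x\}\le x$ and H\"older's inequality. This gives
\[
p=\frac2\pi\,\E\arcsin\min\{1,\lambda/V\}\le(1+o(1))\frac{2\lambda}\pi\,\E g_{e,e'}(P)+C\lambda\,\Pb(P\text{ is not good})^{1/3}.
\]
Since $p\ge c\lambda$, we can choose $\eta$ so that $\frac{2\lambda}\pi\E g_{e,e'}(P)\ge(1-\vp)p$ for small $\lambda$.

\smallskip\noindent\textbf{Step 3: uniformity.}
The sets $\{P:g_{e,e'}(P)>r\}$, $r\ge0$, are defined by four polynomial inequalities of degree at most four in $(e,e',r)$. Apply Proposition \ref{P:VC} with $\delta=\vp\eta^2$, which is allowed if $K$ is large, and integrate over $0\le r\le\eta^{-2}$. With probability at least $1-e^{-\delta^2k/2}$,
\[
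\frac1k\sum_{i=1}^kg_{e,e'}(P_i)\ge\E g_{e,e'}(P)-\vp\qquad\text{for all orthonormal pairs }(e,e').
\]
By \eqref{block} and Step 2, the $kM$ vectors then satisfy $A_\lambda\ge(\frac13-C\vp)p\lambda^2$.

For a general $m\ge C_\vp n/\lambda$, take $k=\lfloor m/M\rfloor$ and choose the remaining vectors arbitrarily. This costs at most a factor $k/(k+1)\ge1-\vp$. Rescaling $\vp$ proves the first assertion.

The second assertion follows by fixing $\vp$. For $\lambda_0<\lambda\le1/2$, use the vectors constructed for $\lambda_0$. They satisfy $A_\lambda\ge A_{\lambda_0}$, because $\Phi_{\lambda_0}=\Phi_{\lambda_0}\circ\Phi_\lambda$ and $\Phi_{\lambda_0}$ is $1$-Lipschitz.
\end{proof}

\begin{remark}
If $u$ and $v$ are $s$-sparse, then $e$ and $e'$ can be chosen supported on a common set of $\min\{2s,n\}$ coordinates. Apply Proposition \ref{P:VC} on each such set and take a union bound. Step 3 then needs only $k\ge Ks\log(\mathrm en/s)$, after enlarging $K$. So the conclusion of (II) holds for $s$-sparse vectors in $\B$ with $m\ge C_\vp\lambda^{-1}s\log(\mathrm en/s)$. This saves the factor $\log(1/\lambda)$ in the bound for independent samples in \cite[Theorem 1.10(I)]{AFRT}.
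\end{remark}

\subsection{Unlimited sampling}
The last construction is a finite-dimensional version of the observation in \cite{BKR} that differences of nearby samples survive folding.

\begin{proof}[Proof of Theorem \ref{T:dep}(III)]
Let $k=\lfloor m/2\rfloor$, and fix $z_1,\dots,z_k\in\sqrt n\,\Sp$ with property \eqref{spread}. Choose $z_i'\in\sqrt n\,\Sp$ orthogonal to $z_i$. Use the vectors
\[
x_i^\pm=(1-\lambda^2/16)^{1/2}z_i'\pm\frac\lambda4z_i\in\sqrt n\,\Sp ,
\]
together with one arbitrary vector if $m$ is odd. Let $0<\|w\|\le2$. For at least $ck$ indices, the number $|\ip{x_i^+-x_i^-}w|=\frac\lambda2|\ip{z_i}w|$ lies in $[\lambda\|w\|/4,\lambda]$. For these indices,
\[
|\ip{x_i^+}w|_\lambda+|\ip{x_i^-}w|_\lambda\ge|\ip{x_i^+-x_i^-}w|_\lambda\ge\lambda\|w\|/4 .
\]
Hence $D(w)\ge c\lambda\|w\|$, and \eqref{D} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFRT} P. Abdalla, D. Freeman, J. P. G. Ramos and M. A. Taylor, \emph{On sharp stable recovery from clipped and folded measurements}, arXiv:2506.20054 (2025).
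\bibitem{Alh} W. Alharbi, D. Freeman, D. Ghoreishi, B. Johnson and N. L. Randrianarivony, \emph{Declipping and the recovery of vectors from saturated measurements}, J. Fourier Anal. Appl. 31 (2025), Paper No. 62.
\bibitem{APZ} B. Aubin, W. Perkins and L. Zdeborov\'a, \emph{Storage capacity in symmetric binary perceptrons}, J. Phys. A 52 (2019), 294003.
\bibitem{BKR} A. Bhandari, F. Krahmer and R. Raskar, \emph{On unlimited sampling and reconstruction}, IEEE Trans. Signal Process. 69 (2021), 3827--3839.
\bibitem{Derrida} B. Derrida, \emph{Random-energy model: an exactly solvable model of disordered systems}, Phys. Rev. B 24 (1981), 2613--2626.
\bibitem{EM} Y. C. Eldar and S. Mendelson, \emph{Phase retrieval: stability and recovery guarantees}, Appl. Comput. Harmon. Anal. 36 (2014), 473--494.
\bibitem{Flatto} L. Flatto, \emph{A limit theorem for random coverings of a circle}, Israel J. Math. 15 (1973), 167--184.
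\bibitem{FN} S. Foucart and T. Needham, \emph{Sparse recovery from saturated measurements}, Inf. Inference 6 (2017), 196--212.
\bibitem{FH} D. Freeman and D. Haider, \emph{Optimal lower Lipschitz bounds for ReLU layers, saturation, and phase retrieval}, arXiv:2502.09898 (2025).
\bibitem{Frieze} A. M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. 81 (1990), 171--175.
\bibitem{Gilbert} E. N. Gilbert, \emph{The probability of covering a sphere with $N$ circular caps}, Biometrika 52 (1965), 323--330.
\bibitem{GJ} P. W. Goldberg and M. R. Jerrum, \emph{Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers}, Machine Learning 18 (1995), 131--148.
\bibitem{Janson} S. Janson, \emph{Random coverings in several dimensions}, Acta Math. 156 (1986), 83--118.
\bibitem{JP} Z. Jiang and A. Polyanskii, \emph{Proof of L\'aszl\'o Fejes T\'oth's zone conjecture}, Geom. Funct. Anal. 27 (2017), 1367--1377.
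\bibitem{KR} T. Klein and E. Rio, \emph{Concentration around the mean for maxima of empirical processes}, Ann. Probab. 33 (2005), 1060--1077.
\bibitem{Laska} J. N. Laska, P. T. Boufounos, M. A. Davenport and R. G. Baraniuk, \emph{Democracy in action: quantization, saturation, and compressive sensing}, Appl. Comput. Harmon. Anal. 31 (2011), 429--443.
\bibitem{MZZ} A. Montanari, Y. Zhong and K. Zhou, \emph{Tractability from overparametrization: the example of the negative perceptron}, Probab. Theory Related Fields 188 (2024), 805--910.
\bibitem{OAI} OpenAI, \emph{The free energy of the spherical random perceptron}, preprint (2026), github.com/openai/math.
\bibitem{RS} J. L. Romero and I. Shafkulovska, \emph{Stability in unlimited sampling}, arXiv:2603.24425 (2026).
\bibitem{RV} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008), 600--633.
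\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{Xie} X. Xie, \emph{The injectivity threshold of a Gaussian ReLU layer}, arXiv:2610.07492 (2026).
\end{thebibliography}

\end{document}
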